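\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,url}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calT}{\mathcal T}
\newcommand{\calV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rbar}{\overline\rho}
\newcommand{\kbar}{\overline k}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\spin}{sp}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of Zywina's theorem on families with big orthogonal monodromy}
\author{Claude}
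\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80; Secondary 14D05, 20G40}
\keywords{Galois representations, big monodromy, finite orthogonal groups}

\begin{abstract}
Zywina proved that, in a compatible family of representations with big orthogonal monodromy, almost every Frobenius polynomial has the largest Galois group that its functional equation and discriminant allow. We give a shorter proof under the same hypotheses. A single count in a torus replaces the case-by-case enumeration of conjugacy classes and factorization patterns. Choosing rapidly increasing primes reduces the independence of the representations to Lagrange's theorem. Resolution of singularities and tame specialization are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some groups}\label{SS:groups}
Let $n\geq 1$ and $X=\{\pm1,\dots,\pm n\}$. Write $W_{2n}$ for the group of permutations of $X$ that commute with $x\mapsto -x$, and $W_{2n}^+$ for its subgroup of even permutations. Forgetting signs gives a surjection $W_{2n}\to\mathfrak S_n$. Its kernel is generated by the \defi{sign changes} $(i,-i)$, which are odd. It is split by the permutations preserving $\{1,\dots,n\}$, which are even.

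Call a polynomial $f$ of degree $2n$ over a field \defi{regular} if it has $2n$ distinct roots that can be labelled $\alpha_x$ ($x\in X$) with $\alpha_{-x}=\alpha_x^{-1}$. No root is then $\pm1$. A labelling identifies the Galois group $\Gal(f)$ with a subgroup of $W_{2n}$, and another labelling gives a conjugate subgroup. A polynomial over $\FF_\ell$ has \defi{type} $w\in W_{2n}$ if it is regular and $\alpha_x^\ell=\alpha_{w(x)}$ for some labelling.

Suppose that $f\in\ZZ_{(\ell)}[T]$ is monic and reciprocal, with separable reduction. Reduction modulo a prime above $\ell$ is a bijection on roots that respects inversion. Taking the Frobenius element at that prime, we see that
\begin{equation}\label{E:dedekind}
\text{if $f\bmod \ell$ has type $w$, then $f$ is regular and $\Gal(f)$ contains a conjugate of $w$.}
\end{equation}

An \defi{orthogonal space} is a free module of finite rank with a perfect symmetric bilinear form. Let $g$ be an isometry of an orthogonal space of dimension $N\geq3$ over a field of characteristic not $2$, and put $\varepsilon=\det(-g)\in\{\pm1\}$. The polynomial $P(T)=\det(I-gT)$ satisfies $T^NP(1/T)=\varepsilon P(T)$. Hence $P=Q_\varepsilon f_g$, where $f_g$ is monic and reciprocal of degree $2n\geq 2$ and
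\begin{equation}\label{E:cases}
(Q_\varepsilon,\,2n)=\begin{cases}
(1+\varepsilon T,\ N-1)&\text{if $N$ is odd,}\\
(1-T^2,\ N-2)&\text{if $N$ is even and $\varepsilon=-1$,}\\
(1,\ N)&\text{if $N$ is even and $\varepsilon=1$.}
\end{cases}
\end{equation}

\subsection{General setup}\label{SS:setup}
The hypotheses are those of \cite[\S1.3]{Zyw}. The ring $R$ is a finite field or a ring of $S$-integers in a number field $F$, with $S$ finite. The scheme $U$ is smooth and of finite type over $R$, of relative dimension at least $1$, and has geometrically connected fibers. The letter $k$ always denotes a finite field that is an $R$-algebra.

\subsubsection{Representations}
Let $\Sigma$ be a set of primes $\ell\geq5$, different from $\chr R$, of Dirichlet density $1$. For each $\ell\in\Sigma$ we are given an orthogonal space $M_\ell$ over $\ZZ_\ell$ and a continuous representation
\[
\rho_\ell\colon\pi_1(U_{R[1/\ell]})\to\Or(M_\ell).
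\]
Put $\calV_\ell=M_\ell\otimes\QQ_\ell$ and $V_\ell=M_\ell/\ell M_\ell$, and let $\rbar_\ell$ be the induced representation on $V_\ell$.

\subsubsection{Compatibility}
For every $k$ and every $u\in U(k)$, we require that $P_u(T)=\det(I-\rho_\ell(\Frob_u)T)$ lie in $\QQ[T]$ and be the same for all $\ell\in\Sigma$ other than $\chr k$. The $M_\ell$ then have a common rank $N$, and we require $N\geq3$. The sign $\varepsilon_u=\det(-\rho_\ell(\Frob_u))$ and the polynomial $f_u=P_u/Q_{\varepsilon_u}$ are also independent of $\ell$.

\subsubsection{Big monodromy}
Let $\Omega(V_\ell)$ be the commutator subgroup of $\Or(V_\ell)$. We require one of the following two conditions.
\begin{enumerate}
\item[(a)] We have $\chr R=0$, and for each $k$ the group $\rho_\ell(\pi_1(U_{\kbar}))$ has Zariski closure $\SO_{\calV_\ell}$ or $\Or_{\calV_\ell}$ for all $\ell$ in some subset of $\Sigma$ of Dirichlet density $1$.
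\item[(b)] Some $\Lambda\subseteq\Sigma$ of Dirichlet density $1$ satisfies $\rbar_\ell(\pi_1(U_{\kbar}))\supseteq\Omega(V_\ell)$ for all $k$ and all $\ell\in\Lambda$ other than $\chr k$.
\end{enumerate}

\subsubsection{The field $K$}
For even $N$, the space $V_\ell$ is called \defi{split} if $(-1)^{N/2}\disc(V_\ell)$ is a square. Exactly one field $K$ of degree at most $2$ over $\QQ$ has the property that a large prime $\ell\in\Sigma$ splits in $K$ precisely when $V_\ell$ is split. (Every prime splits in $\QQ$.) We reprove this in \S\ref{S:K}.

\subsection{Main result}

\begin{theorem}[Zywina {\cite[Theorem~1.4]{Zyw}}]\label{T:main}
In the setting of \S\ref{SS:setup}, let $\delta(k)$ be the proportion of points $u\in U(k)$ whose polynomial $P_u$ has Galois group over $\QQ$ isomorphic to
\[
\begin{cases}
W_{N-1}&\text{if $N$ is odd,}\\
W_{N-2}&\text{if $N$ is even and $\varepsilon_u=-1$,}\\
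W_N&\text{if $N$ is even, $\varepsilon_u=1$ and $K\neq\QQ$,}\\
W_N^+&\text{if $N$ is even, $\varepsilon_u=1$ and $K=\QQ$,}
\end{cases}
\]
with $\delta(k)=0$ if $U(k)=\emptyset$. Then $\delta(k)\to1$ as $|k|\to\infty$, where $k$ runs over all finite fields that are $R$-algebras.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. We do not address the effective estimate for curves in \cite[Theorem~1.6]{Zyw}, which needs a denser supply of primes than we use.

\subsection{Some related results}
Chavdarov \cite{Cha} proved the symplectic analogue by reducing modulo several primes and applying the Chebotarev density theorem. For orthogonal families, Katz \cite{Kat} showed that $f_u$ is usually irreducible. Jouve \cite{Jou} determined its usual Galois group up to index $2$ for quadratic twists of an elliptic curve, and Zywina settled the general case. Like Zywina, we follow Chavdarov's plan and count within cosets of a product of groups $\Omega(V_\ell)$.

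Several of our ideas come from elsewhere. For elements of linear groups, Prasad and Rapinchuk \cite{PR} and Jouve, Kowalski and Zywina \cite{JKZ} obtain large Galois groups by realizing every conjugacy class of the Weyl group in a maximal torus and then invoking Jordan's lemma. Lubotzky and Rosenzweig \cite{LR} extend this to disconnected groups. The description of orthogonal tori by algebras with involution is classical, and enters \cite{Zyw} through \cite{GM}. Serre \cite{Ser} uses the subgroups generated by elements of $\ell$-power order to study independence.

The proof below differs from that of \cite{Zyw} in three places.
\begin{enumerate}
\item In \cite[\S2.4, \S5]{Zyw}, conjugacy classes are classified in each case of \eqref{E:cases}. Six families of polynomials are then counted, according to the parity of $n$ and two square classes, and fed into a generation criterion for $W_{2n}$. We use one count, valid for all $w$ and all three cases.
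\item Independence is proved in \cite[\S3]{Zyw} from the composition factors of the groups $\Omega(V_\ell)$, their orders and Goursat's lemma. We choose the primes so far apart that Lagrange's theorem suffices.
\item Varying characteristic is handled in \cite[\S3]{Zyw} by resolution of singularities, Abhyankar's lemma and tame specialization. We need only the fact that a geometrically connected variety stays so modulo almost all primes.
\end{enumerate}
No result of \cite{Zyw} is used. As in that paper, we quote the Chebotarev theorem, basic facts about finite orthogonal groups and, under condition (a) only, a theorem of Larsen.

\subsection{Overview}
The heart of the proof is the following proposition, proved in \S\ref{S:orthogonal}. The point is that one torus supplies elements of type $w$ with either spinor norm.

\begin{proposition}\label{P:count}
Let $V$ be an orthogonal space of dimension $N\geq3$ over $\FF_\ell$, where $\ell\geq7N^2$. Fix $\varepsilon\in\{\pm1\}$, define $n$ by \eqref{E:cases}, and fix $w\in W_{2n}$. When $N=2n$, assume that $w$ is even if $V$ is split and odd otherwise. Let $\kappa$ be a coset of $\Omega(V)$ in $\Or(V)$ on which $\det(-g)=\varepsilon$. Then $f_g$ has type $w$ for at least $|\kappa|/(3\cdot N!)$ elements $g\in\kappa$.
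\end{proposition}

We treat monodromy in \S\ref{S:monodromy} and the field $K$ in \S\ref{S:K}, and we prove Theorem~\ref{T:main} in \S\ref{S:proof}. Appendix~\ref{S:equi} records the form of the Chebotarev theorem that we use.

\section{Orthogonal groups and characteristic polynomials}\label{S:orthogonal}

\subsection{Finite fields}\label{SS:facts}
Let $\ell\geq5$. An orthogonal space $V$ over $\FF_\ell$ is determined up to isomorphism by its dimension and its discriminant $\disc(V)\in\FF_\ell^\times/(\FF_\ell^\times)^2$. Both discriminants occur in each positive dimension. The \defi{spinor norm} $\spin\colon\Or(V)\to\FF_\ell^\times/(\FF_\ell^\times)^2$ is the homomorphism that sends the reflection in $v$ to $\langle v,v\rangle$; it is multiplicative in orthogonal direct sums. Zassenhaus's formula \cite[p.~446]{Zas} states that
\begin{equation}\label{E:zas}
\spin(g)=\det\big((I+g)/2\big)\cdot(\FF_\ell^\times)^2\qquad\text{whenever }\det(I+g)\neq0.
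\end{equation}
When $\dim V\geq3$, we use the following standard facts; see \cite[Chapter~11]{Tay}. The group $\Omega(V)$ is the common kernel of $\det$ and $\spin$, so it is the image of $\Spin(V)$, and it has index $4$ in $\Or(V)$. It is perfect, and it is generated by elements of order $\ell$ (the Siegel transformations).

\subsection{The discriminant}

\begin{lemma}\label{L:sign}
Let $V$ be an orthogonal space of dimension $2n$ over a field $L$ of characteristic not $2$. Take $g\in\Or(V)$ such that $f=\det(I-gT)$ is regular. Then $\Gal(f)\subseteq W_{2n}^+$ if and only if $(-1)^n\disc(V)$ is a square in $L$.
\end{lemma}

\begin{proof}
Label the roots of $f$, which are also the eigenvalues of $g$, and put $\theta=\prod_{i=1}^n(\alpha_i-\alpha_{-i})\neq0$. This expression is negated by each sign change and is fixed by the permutations preserving $\{1,\dots,n\}$. So $\Gal(f)\subseteq W_{2n}^+$ if and only if $\theta\in L$.

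The form $\langle(g-g^{-1})a,b\rangle$ on $V$ is alternating, so its determinant is the square of a Pfaffian. This determinant is $\det(g-g^{-1})=(-1)^n\theta^2$ times the determinant of the form of $V$. Hence $\theta^2$ lies in the square class $(-1)^n\disc(V)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:count}}
Consider the $\FF_\ell$-algebra
\[
A=\{a\colon X\to\overline\FF_\ell\ :\ a(w(x))=a(x)^\ell\text{ for all }x\in X\}.
\]
It is a product of fields, with one factor $\FF_{\ell^d}$ for each cycle of $w$ of length $d$. The evaluations $a\mapsto a(x)$ identify $A\otimes\overline\FF_\ell$ with $\overline\FF_\ell^{\,X}$. In particular, multiplication by $a$ has the eigenvalues $a(x)$. Give $A$ the involution $a^*(x)=a(-x)$ and the form $\langle a,b\rangle=\sum_x a(x)b(-x)$, which makes it an orthogonal space of dimension $2n$ over $\FF_\ell$.

Multiplication by $t\in A$ is an isometry exactly when $t$ lies in the group
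\[
\calT=\{t\in A: tt^*=1\}.
\]
The homomorphism $A^\times\to\calT$, $z\mapsto z/z^*$, is onto. This is Hilbert's Theorem~90, since $A$ is a quadratic \'etale algebra over the fixed ring of $*$. Call $t\in\calT$ \defi{regular} if its $2n$ values are distinct. In that case $\det(I-tT)=\prod_x(T-t(x))$ has type $w$.

\smallskip
\noindent\emph{Step 1: most of $\calT$ is regular.}
An element $z\in A$ is a unit with $z/z^*$ regular unless it is a zero of
\[
\prod_{x\in X}z(x)\cdot\prod_{x<y}\big(z(x)z(-y)-z(y)z(-x)\big).
\]
This is a non-zero polynomial of degree $4n^2$ on $A\cong\FF_\ell^{2n}$, with coefficients in $\overline\FF_\ell$. It therefore has at most $4n^2\ell^{2n-1}\leq|A|/7$ zeros in $A$. So $|A^\times|\geq6|A|/7$, and $z/z^*$ is regular for all but at most one sixth of the units $z$.

\smallskip
\noindent\emph{Step 2: both spinor norms occur.}
Let $t=z/z^*$ be regular, and let $\Nm(z)=\prod_xz(x)$ be the norm of $z$. The product $b=\prod_{i=1}^n\big(z(i)+z(-i)\big)/2$ satisfies $b^\ell=b$, and
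\[
\det\big((1+t)/2\big)=\prod_{x\in X}\frac{z(x)+z(-x)}{2z(-x)}=\frac{b^2}{\Nm(z)}.
\]
By \eqref{E:zas}, $\spin(t)$ is the square class of $\Nm(z)$. The homomorphism $\Nm\colon A^\times\to\FF_\ell^\times$ is onto, so exactly half of the units have norm in a given square class. Since $\frac12-\frac16=\frac13$, at least $|\calT|/3$ elements of $\calT$ are regular and have a prescribed spinor norm.

\smallskip
\noindent\emph{Step 3: conjugating inside $\Or(V)$.}
We may write $V=A\perp A'$ with $\dim A'=N-2n$. If $N>2n$, we simply choose the discriminant of $A'$ appropriately. If $N=2n$, Lemma~\ref{L:sign} applied to a regular $t$ shows that $A$ is split if and only if $w$ is even, so $A\cong V$ by hypothesis.

Choose $\tau\in\Or(A')$, diagonal in an orthogonal basis, with $\det(I-\tau T)=Q_\varepsilon$. For regular $t$, the isometry $g_t=t\oplus\tau$ has $\det(-g_t)=\varepsilon$, and $f_{g_t}$ has type $w$. Whether $g_t$ lies in $\kappa$ is decided by $\spin(g_t)=\spin(t)\spin(\tau)$. By Step~2, it does so for at least $|\calT|/3$ regular $t$.

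An isometry commuting with $g_t$ preserves $A$ and each of the at most two eigenlines of $\tau$, and it acts on those lines by $\pm1$. The element $t$ generates the algebra $A$, since its values are distinct. So the restriction of the isometry to $A$ is $A$-linear, and is thus multiplication by an element of $\calT$. The centralizer of $g_t$ therefore has order at most $4|\calT|$, and its conjugacy class has at least $|\Or(V)|/(4|\calT|)=|\kappa|/|\calT|$ elements.

A conjugacy class determines the set of values of $t$, so it contains $g_t$ for at most $(2n)!$ choices of $t$. Also $\kappa$ is stable under conjugation. The conjugates of the $g_t\in\kappa$ thus number at least
\[
\frac{|\calT|}{3\cdot(2n)!}\cdot\frac{|\kappa|}{|\calT|}\geq\frac{|\kappa|}{3\cdot N!}.
\]
This proves the proposition.\qed

\section{Big monodromy}\label{S:monodromy}

\subsection{Independence}

\begin{lemma}\label{L:indep}
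Let $\ell_1,\dots,\ell_m\in\Sigma$ satisfy $\ell_i>|\Or(V_{\ell_h})|$ whenever $h<i$. Let $H$ be a subgroup of $\prod_i\Or(V_{\ell_i})$ whose $i$-th projection contains $\Omega(V_{\ell_i})$ for each $i$. Then $H\supseteq\prod_i\Omega(V_{\ell_i})$.
\end{lemma}

\begin{proof}
We show that $H$ contains the factor $\Omega(V_{\ell_i})$, by descending induction on $i$. An element $g\in\Omega(V_{\ell_i})$ of order $\ell_i$ lifts to an element of $H$ of $\ell_i$-power order. The coordinates of the lift in positions $h<i$ are trivial, by Lagrange's theorem. Those in positions $h>i$ have odd order, so they lie in the groups $\Omega(V_{\ell_h})$ and can be cancelled by the inductive hypothesis. Thus $H$ contains $(1,\dots,g,\dots,1)$, and these elements generate the factor.
\end{proof}

\subsection{Varying the field}
The following weak form of condition (b) is all that we need.

\begin{proposition}\label{P:mono}
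Every sequence of finite fields that are $R$-algebras has a subsequence $k_1,k_2,\dots$ for which there is a set $\Lambda\subseteq\Sigma$ of Dirichlet density $1$ with the following property. For each $\ell\in\Lambda$ and all $j$ large enough in terms of $\ell$, we have $\ell\neq\chr k_j$ and $\rbar_\ell(\pi_1(U_{\kbar_j}))\supseteq\Omega(V_\ell)$.
\end{proposition}

Under condition (a) we need a special case of Larsen's theorem \cite[Theorem~3.17]{Lar}, which reads as follows. Let a profinite group $\Pi$ act continuously on the spaces $\calV_\ell$ by isometries, for $\ell$ in a set of Dirichlet density $1$, with images $\Gamma_\ell$ whose Zariski closures contain $\SO_{\calV_\ell}$. Assume that the elements of some dense subset of $\Pi$ have characteristic polynomials that are rational and independent of $\ell$. Let $\Gamma_\ell^{\mathrm{sc}}\subseteq\Spin(\calV_\ell)$ be the preimage of the image of $\Gamma_\ell\cap\SO(\calV_\ell)$ in the adjoint group. Then $\Gamma_\ell^{\mathrm{sc}}$ is a maximal compact subgroup of $\Spin(\calV_\ell)$ for a set of $\ell$ of Dirichlet density $1$. We apply this theorem in the same way as \cite[Lemma~3.5]{Zyw}.

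\begin{proof}[Proof of Proposition~\ref{P:mono}]
Pass to a subsequence in which the kernels $\pp_j$ of $R\to k_j$ are all equal or all distinct. In the second case $\chr k_j\to\infty$. Under (b), we take the given set $\Lambda$ and remove $\chr k_1$. So assume (a).

\smallskip
\noindent\emph{The field $k_1$.}
Frobenius elements are dense in $\Pi=\pi_1(U_{k_1})$, so Larsen's theorem applies. It gives a set $\Lambda\subseteq\Sigma-\{\chr k_1\}$ of density $1$. Fix $\ell\in\Lambda$. The image of $\Gamma_\ell^{\mathrm{sc}}$ in $\SO(\calV_\ell)$ lies in $\pm\Gamma_\ell$, so it preserves $M_\ell$. The morphism $\Spin\to\SO$ is finite over $\ZZ_\ell$, so $\Gamma_\ell^{\mathrm{sc}}$ lies in the compact group $\Spin(M_\ell)$. By maximality the two are equal.

By Hensel's lemma $\Spin(M_\ell)$ maps onto $\Spin(V_\ell)$, so $\Omega(V_\ell)\subseteq\pm\rbar_\ell(\Pi)$. Now take commutator subgroups. As $\Omega(V_\ell)$ is perfect and $\Pi/\pi_1(U_{\kbar_1})$ is abelian, we obtain $\Omega(V_\ell)\subseteq\rbar_\ell(\pi_1(U_{\kbar_1}))$. If the $\pp_j$ are equal, all the $k_j$ have the same geometric fiber and we are done.

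\smallskip
\noindent\emph{Distinct $\pp_j$.}
Put $H=\rbar_\ell(\pi_1(U_{\overline F}))$, and choose a finite extension $F'/F$ with $\rbar_\ell(\pi_1(U_{F'}))=H$. Let $R'$ be the integral closure of $R[1/\ell]$ in $F'$. The scheme $U_{R'}$ is normal and connected, so $\pi_1(U_{F'})\to\pi_1(U_{R'})$ is onto \cite[V, 8.2]{SGA}. Thus $\rbar_\ell$ defines a Galois cover $Y\to U_{R'}$ with group $H$, whose generic fiber over $R'$ is geometrically connected.

If $\chr k\neq\ell$, the map $R\to\kbar$ extends to $R'$. Hence $\rbar_\ell(\pi_1(U_{\kbar}))\subseteq H$ up to conjugacy, with equality when $Y_{\kbar}$ is connected. Taking $k=k_1$ gives $H\supseteq\Omega(V_\ell)$. Geometric connectedness of fibers is a constructible condition \cite[9.7.7]{EGA}, so it fails for $Y$ at only finitely many primes of $R'$. Equality therefore holds for $k=k_j$ when $j$ is large.
\end{proof}

\section{The field $K$}\label{S:K}

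\begin{proposition}\label{P:K}
Suppose that $N$ is even. The field $K$ of \S\ref{SS:setup} exists and is unique. If $\varepsilon_u=1$ and $P_u$ is regular, then $\Gal(P_u)\subseteq W_N^+$ if and only if $K=\QQ$.
\end{proposition}

\begin{proof}
Take any $u\in U(k)$ with $\varepsilon_u=1$ and $P_u$ regular. Let $K_u$ be the fixed field of $\Gal(P_u)\cap W_N^+$; it has degree at most $2$ over $\QQ$. Let $\ell\in\Sigma-\{\chr k\}$. Then $\ell$ splits in $K_u$ if and only if the Galois group of $P_u$ over $\QQ_\ell$ lies in $W_N^+$. By Lemma~\ref{L:sign} applied to $\rho_\ell(\Frob_u)$, this happens if and only if the unit $(-1)^{N/2}\disc(M_\ell)$ is a square in $\QQ_\ell$, that is, if and only if $V_\ell$ is split.

So $K_u$ has the property that defines $K$. At most one field has this property, since $\Sigma$ has density $1$. It remains only to exhibit one such point $u$.

Proposition~\ref{P:mono}, applied to a constant sequence, gives a field $k_0$ and a prime $\ell\geq7N^2$ for which $H=\rbar_\ell(\pi_1(U_{\kbar_0}))$ contains $\Omega(V_\ell)$. Proposition~\ref{P:count} gives $g\in\Omega(V_\ell)$ with $f_g$ regular. If $[k:k_0]$ is divisible by $|\Or(V_\ell)|$, the coset $\Phi_k$ of Theorem~\ref{T:cheb} is $H$ itself. For large such $k$, some $u\in U(k)$ therefore has $\rbar_\ell(\Frob_u)$ conjugate to $g$. Then $\varepsilon_u=1$, and $P_u$ is regular by \eqref{E:dedekind}.
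\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{lemma}\label{L:jordan}
If a subgroup $G$ of $W_{2n}$ contains a $W_{2n}$-conjugate of every element of $W_{2n}^+$, then $G\supseteq W_{2n}^+$.
\end{lemma}

\begin{proof}
We may assume that $n\geq2$, and we may replace $G$ by $G\cap W_{2n}^+$. The image of $G$ in $\mathfrak S_n$ meets every conjugacy class. By Jordan's lemma no proper subgroup of a finite group does this, so the image is $\mathfrak S_n$. The group $G$ also contains a product of two distinct sign changes. Conjugating by $G$, we obtain all such products, and they generate the kernel of $W_{2n}^+\to\mathfrak S_n$.
\end{proof}

It suffices to show that every sequence of fields $k_j$ with $|k_j|\to\infty$ has a subsequence along which $\delta(k_j)\to1$. Pass to a subsequence, and choose $\Lambda$, as in Proposition~\ref{P:mono}.

Fix $\varepsilon\in\{\pm1\}$, define $n$ by \eqref{E:cases}, and fix $w\in W_{2n}$, taken to be even if $N=2n$. Say that a point $u$ with $\varepsilon_u=\varepsilon$ \defi{misses} $w$ unless $f_u$ is regular and $\Gal(f_u)$ contains a conjugate of $w$. We claim that the proportion $e_j$ of points of $U(k_j)$ that have sign $\varepsilon$ and miss $w$ tends to $0$.

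The hypotheses of Proposition~\ref{P:count} hold for $V_\ell$, $\varepsilon$ and $w$ for infinitely many $\ell\in\Lambda$. Indeed, if $N>2n$ every large $\ell$ will do, and if $N=2n$ we take the large $\ell$ that split in $K$. Given $m\geq1$, choose $\ell_1,\dots,\ell_m$ among these primes, increasing as fast as Lemma~\ref{L:indep} requires. Put $\rho=(\rbar_{\ell_1},\dots,\rbar_{\ell_m})$ and
\[
B_i=\{g\in\Or(V_{\ell_i}):\ \det(-g)=\varepsilon\text{ and $f_g$ does not have type $w$}\}.
\]
Each $B_i$ is stable under conjugation. By Proposition~\ref{P:count}, it occupies a proportion at most $1-c$ of every coset of $\Omega(V_{\ell_i})$, where $c=1/(3\cdot N!)$.

Let $j$ be large. By \eqref{E:dedekind}, each point $u\in U(k_j)$ of sign $\varepsilon$ that misses $w$ has $\rho(\Frob_u)\in\prod_iB_i$. By Proposition~\ref{P:mono} and Lemma~\ref{L:indep}, the group $\rho(\pi_1(U_{\kbar_j}))$ contains $\prod_i\Omega(V_{\ell_i})$. Each of its cosets is thus a disjoint union of cosets of this product, and $\prod_iB_i$ occupies a proportion at most $(1-c)^m$ of each of those. Theorem~\ref{T:cheb} now gives
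\[
\limsup_{j\to\infty}e_j\leq(1-c)^m.
\]
Since $m$ is arbitrary, the claim follows.

There are only finitely many pairs $(\varepsilon,w)$. So, outside a proportion of $U(k_j)$ that tends to $0$, a point $u$ misses none of the elements $w$ attached to its sign. For such a point, $\Gal(P_u)=\Gal(f_u)$ contains $W_{2n}^+$ by Lemma~\ref{L:jordan}. If $N>2n$, it also contains an odd element, so it equals $W_{2n}$; this gives the first two cases of the theorem. If $N=2n$, Proposition~\ref{P:K} shows that it equals $W_N^+$ when $K=\QQ$ and $W_N$ otherwise.\qed

\appendix
\section{Equidistribution}\label{S:equi}

Let $R_0$ be obtained from $R$ by inverting finitely many primes of $\Sigma$. Let $\rho\colon\pi_1(U_{R_0})\to G$ be a continuous homomorphism to a finite group. For a finite field $k$ that is an $R_0$-algebra, let $\Phi_k\subseteq G$ be the image of the set of elements of $\pi_1(U_k)$ lying over the Frobenius automorphism of $\kbar/k$. It is a coset of $\rho(\pi_1(U_{\kbar}))$.

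\begin{theorem}[Chebotarev]\label{T:cheb}
If $|k|$ is large enough, then $U(k)\neq\emptyset$, and every subset $B\subseteq G$ stable under conjugation satisfies
\[
\frac{|\{u\in U(k):\rho(\Frob_u)\in B\}|}{|U(k)|}=\frac{|B\cap\Phi_k|}{|\Phi_k|}+O(|k|^{-1/2}).
\]
The implied constant is independent of $k$.
\end{theorem}

This is \cite[Theorem~3]{Ent}, applied to the cover defined by $\rho$; compare \cite[Theorem~9.7.13]{KS}. It is stated there for quasi-projective varieties, with a constant that depends only on the number of variables and the degrees of the equations defining the cover. To reduce to that form, cover $U_{R_0}$ by finitely many affine open sets. Over each of them the cover is given by fixed equations with coefficients in $R_0$. For every $k$, one of these sets gives a dense open subset of $U_k$. Restricting to it leaves $\Phi_k$ unchanged, because $U_k$ is normal, and changes proportions by $O(1/|k|)$.

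\end{document}
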